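# Chiral Molecules Are Identifiable in Cryo-EM Without Knowing the Orientation Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the images of single-particle cryo-electron microscopy (cryo-EM) determine the molecule if the distribution of orientations is unknown. We prove that every compactly supported or band-limited molecule without a mirror plane is determined up to rotation and reflection, provided that the viewing directions are not confined to an algebraic curve. The molecule need not be generic, its symmetry group may be unknown, and the views may fill an arbitrarily small cap. In the band-limited model we find all exceptions: identifiability fails exactly when every Fourier shell is a polynomial in one product $l_1^ml_2^n$ of two linear forms. The exceptions disappear when only orientation laws of full support are allowed. We then show that maximizing the likelihood jointly over the molecule and an unrestricted orientation law is consistent, even without a band limit. With a band limit it attains the optimal rate up to logarithms. This rate is $n^{-1/2}$ for asymmetric molecules and $n^{-1/4}$ for symmetric ones.

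## 1 Introduction

In its simplest form, the cryo-EM reconstruction problem is to estimate a signal $\theta_*$ from
$$Y_i=Pg_i\theta_*+\sigma\varepsilon_i,\qquad i=1,\dots,n. \tag{1}$$
Here the $g_i$ are unobserved rotations with law $\Lambda_*$, the operator $P$ is tomographic projection, and the $\varepsilon_i$ are standard Gaussian. Particles in ice have preferred orientations, so $\Lambda_*$ is unknown and can be far from uniform.

Xu, Zhang and Singer [21] showed that replacing $\Lambda_*$ by the Haar measure can bias the maximum likelihood estimator (MLE). They proposed to estimate $\theta_*$ and $\Lambda_*$ jointly. They proved consistency for band-limited orientation densities under the hypothesis that the joint model is identifiable, and left the study of that hypothesis open.

The hypothesis matters for every reconstruction method. If a different molecule, with different orientation preferences, produces the same distribution of images, then no amount of data can rule it out. Results for generic parameters do not settle the question. Many important complexes are symmetric and hence not generic, and experimental orientation laws can miss large regions of the sphere.

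Our contributions are the following.

1. *Rigidity of Projections.* Call a molecule monomial if its angular dependence factors through one product $l_1^ml_2^n$ of two linear forms. A non-monomial molecule shares at most an algebraic curve of views with any non-congruent molecule (Theorem 3.1). Monomial molecules have a mirror plane, so the theorem covers every chiral molecule.

2. *Identifiability Without Genericity.* A non-monomial molecule is identifiable whenever the views are not confined to an algebraic curve. The competing molecule and orientation law are arbitrary. In the band-limited model, a monomial molecule is never identifiable in this sense (Theorem 3.4). The positive result extends to unknown in-plane shifts and to countable mixtures of molecules. We also prove that the complete set of projections determines every molecule, monomial or not (Theorem 3.3).

3. *Joint Estimation with an Unrestricted Orientation Law.* The joint MLE is consistent with no band limit on either unknown (Theorem 3.6). For a band-limited molecule, it attains the optimal rate up to logarithms without being told the symmetry group (Theorem 3.8).

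### 1.1 Related Literature

**Tomography with Unknown Views.** The method of common lines [11, 20] and methods based on geometric moments [11, 16] give uniqueness for sufficiently asymmetric objects. Kurlberg and Zickert [15] treat a curved Ewald sphere, assuming a dense set of poses and generic moments of orders two and three. Elbau and Schmutz [8] study uniqueness when the views come from a continuous motion.

The closest earlier statement is due to Panaretos [17, Theorem 3.1]. It asserts that any two non-congruent centered densities have mutually singular projection laws under Haar rotations, and a remark extends this to absolutely continuous rotation laws. The assertion is false in that generality, as two ellipsoids show (Example 4.1). Its proof approximates a pose-dependent matching of views by piecewise constant matchings, and the monotone convergence claimed in its display (3.4) can fail. Pose-dependent matchings are the main difficulty of the problem. Theorem 3.1 proves mutual singularity when one of the molecules is non-monomial. Theorem 3.3 recovers the intended consequence, identifiability under Haar rotations, for all molecules.

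**Group Orbit Recovery.** For Haar rotations and generic band-limited signals, under conditions on the radial band limits, three moments determine the signal up to a finite list [2, 9] or uniquely [1]. For unknown non-uniform laws, generic results give list recovery [18], uniqueness given a second, uniform dataset [14], and uniqueness without projection [3]. These works specify a low moment order, which we do not. They do not cover a prescribed non-generic molecule under an arbitrary unknown law.

**Methods.** Ivanov, Mamaev and Nordskova [12] obtained polynomial tangent vector fields by differentiating a family of equivalent sections, in their work on Banach's isometric subspace problem. The first step of our proof is in the same spirit. Our classification step uses Sylvester's factorization of spherical polynomials [19].

Maximum likelihood over an unrestricted mixing law goes back to Kiefer and Wolfowitz [13], and we bound its entropy by moment matching as in [10]. The rate $n^{-1/4}$ is familiar from overfitted mixtures [6] and from finite group actions without projection [5].

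### 1.2 Organization

Section 2 sets up the models. Section 3 states the results and derives the rigidity theorem from a classification lemma. Section 4 gives two examples of non-identifiability, and Section 5 discusses what remains open. The other proofs are in the appendix.

### 1.3 Notations

A *form* is a real homogeneous polynomial. For $v\in\mathcal S^2$, let $C_v=\mathcal S^2\cap v^\perp$. We write $\partial_wF(x)$ for the derivative of $F$ at $x\in\mathcal S^2$ along a tangent vector $w$. Dot and cross products are extended bilinearly to $\mathbb C^3$. The Hellinger distance is $\mathsf H(p,p')=\|\sqrt p-\sqrt{p'}\|_{L_2}$. Constants $C$ may change from line to line.

## 2 Model Setup and Preliminaries

### 2.1 Signals, Poses and Images

A *signal* is a finite or countable family $F=(F_a)$ of real polynomial functions on $\mathcal S^2$. Signals that are compared have the same index set. They are *congruent* if $F=G\circ Q$ for some $Q\in\mathsf O(3)$. The *symmetry group* of $F$ is
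$$\Gamma_F=\{Q\in\mathsf O(3):F\circ Q=F\}.$$

A *pose* is a $3\times2$ matrix $E$ with orthonormal columns. Its *view* $v(E)\in\mathcal S^2$ is the cross product of the columns. The space $\mathcal E$ of poses is a copy of $\mathsf{SO}(3)$, on which $\mathsf O(3)$ acts from the left.

The *image* of $F$ in the pose $E$ is the family of trigonometric polynomials
$$I_F(E)=(F_a\circ E|_{\mathcal S^1})_a .$$
The compact set $M(F)=I_F(\mathcal E)$ is the *projected orbit*. For a probability measure $\Lambda$ on $\mathcal E$, called a *pose law*, let $\nu_{F,\Lambda}$ be the law of $I_F(E)$ when $E\sim\Lambda$. Since $I_{F\circ Q}(E)=I_F(QE)$, a signal can be identified at best up to congruence.

### 2.2 Observation Models

**The band-limited model.** Fix $L\ge2$ and $S\ge1$. Let $V$ be the space of signals $\theta=(\theta_1,\dots,\theta_S)$ of degree at most $L$, with the $L_2$ norm. We observe
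$$Y_i=I_{\theta_*}(E_i)+\sigma\varepsilon_i\in\mathbb R^{S(2L+1)},\qquad E_i\overset{iid}\sim\Lambda_*, \tag{2}$$
in orthonormal coordinates, with independent standard Gaussian noise and known $\sigma>0$. We write $p_{\theta,\Lambda}$ for the density of one observation.

By the Fourier slice theorem, (2) is the cryo-EM model (1) of [21] with $S_0=\dots=S_L=S$. The component $\theta_s$ is the $s$-th Fourier shell, with its odd part divided by $\mathbf i$ to make it real.

**The compactly supported model.** A molecule is a compactly supported finite signed measure $f$ on $\mathbb R^3$, with nonzero mass and with center of mass at the origin. Let $f_{E,\tau}$ be its pushforward under $z\mapsto E^{\mathsf T}z+\tau$, where $\tau\in\mathbb R^2$ is an in-plane shift. We observe
$$Y_i=\psi*f_{E_i,\tau_i}+\sigma W_i. \tag{3}$$
The pairs $(E_i,\tau_i)$ are i.i.d. with an arbitrary unknown law, whose first marginal is the pose law. The $W_i$ are independent white noises on $\mathbb R^2$. The point spread function $\psi$ is a known Schwartz function with $\int\psi\neq0$.

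We attach to $f$ the signal
$$F_k(x)=\int(x\cdot z)^k\,\mathrm df(z),\qquad k\ge0.$$
Moments determine compactly supported measures, so congruence and symmetry mean the same for $f$ and for $F$. The image $I_F(E)$ lists the moments of $f_{E,0}$.

In both models, *the law of $Y_i$ determines $\nu_{F,\Lambda}$*. Indeed, dividing characteristic functionals removes the noise. In (3), the moments of $\psi*f_{E,\tau}$ then determine those of $f_{E,\tau}$ by a triangular system, and centering removes $\tau$.

### 2.3 Monomial Signals and Rich Pose Laws

**Definition 2.1.** A signal $F$ is *monomial* if there are real linear forms $l_1,l_2$, integers $m,n\ge0$ and univariate polynomials $h_a$ such that
$$F_a=h_a(l_1^ml_2^n)\quad\text{on }\mathcal S^2\text{ for all }a.$$

Write $l_i(x)=a_i\cdot x$. Reflection in a plane containing $a_1$ and $a_2$ preserves a monomial signal. Hence **a signal without a mirror plane is not monomial**.

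Axially symmetric signals are monomial. An infinite closed subgroup of $\mathsf O(3)$ contains all rotations about some axis, so a non-monomial signal has a finite symmetry group.

Polynomials in one quadratic form are also monomial. After subtracting its middle eigenvalue times $|x|^2$, a quadratic form is a difference of two squares, hence a product $l_1l_2$.

**Definition 2.2.** An *algebraic curve* is the zero set in $\mathcal S^2$ of a nonzero form. A pose law $\Lambda$ is *rich* if $\Lambda\{v(E)\in\mathcal Z\}<1$ for every algebraic curve $\mathcal Z$. It is *diffuse* if this probability is always zero.

Every law whose views have a density is diffuse, however small its support. Every law with a diffuse component is rich.

We use the following standard facts.

- A polynomial on $\mathcal S^2$ that vanishes on infinitely many great circles is zero, because its even and odd parts are restrictions of forms. Since any two great circles meet, a nonconstant polynomial is constant on only finitely many of them.
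- Semialgebraic sets are closed under Boolean operations and polynomial images. A semialgebraic subset of $\mathcal S^2$ with empty interior lies on an algebraic curve [4, Chapter 2].
- A semialgebraic surjection has a semialgebraic section. A semialgebraic map on an open subset of $\mathcal S^2$ is smooth on a dense open subset [4, 7].

## 3 Theory

### 3.1 Rigidity of Projections

**Theorem 3.1 (Rigidity).** *Let $F$ be a non-monomial signal and let $G$ be any signal. There is an algebraic curve $\mathcal Z$ with the following property. If $v(E)\notin\mathcal Z$ and $I_F(E)=I_G(E')$, then some $Q\in\mathsf O(3)$ satisfies*
$$F=G\circ Q\qquad\text{and}\qquad E'=QE.$$

The idea is to differentiate a matching between the views of $F$ and those of $G$. Unless the matching is rigid, this yields a relation between the derivatives of $F$ across and along each great circle. The next lemma, proved in Appendix A.1, shows that only monomial signals admit such a relation.

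**Lemma 3.2.** *Let $F$ be a signal and let $W\subset\mathcal S^2$ be nonempty and open. Suppose that for every $v\in W$ there are a nonzero quadratic form $q_v$ and a linear form $\eta_v$ on $v^\perp$ such that*
$$q_v(x)\,\partial_vF_a(x)=\eta_v(x)\,\partial_{v\times x}F_a(x)\qquad\text{for all }x\in C_v\text{ and all }a. \tag{4}$$
*Then $F$ is monomial.*

*Proof of Theorem 3.1.* **Step 1: a smooth matching.** The pairs $(E,E')$ with $I_F(E)=I_G(E')$ form a real algebraic set. This uses the Hilbert basis theorem if there are infinitely many components. For each pair there is a unique $R\in\mathsf{SO}(3)$ with $RE=E'$. Hence
$$Z=\{(v,R)\in\mathcal S^2\times\mathsf{SO}(3):F=G\circ R\text{ on }C_v\}$$
is semialgebraic.

Call $(v,R)\in Z$ *trivial* if $R$ agrees on $v^\perp$ with some $Q\in\mathsf O(3)$ such that $F=G\circ Q$. The nontrivial pairs form a semialgebraic set, and we must show that their views lie on an algebraic curve.

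Suppose they do not. Then there are a nonempty connected open set $W\subset\mathcal S^2$ and a smooth map $R:W\to\mathsf{SO}(3)$ such that every $(v,R(v))$ is a nontrivial point of $Z$. In particular,
$$F(x)=G(R(v)x)\qquad\text{for }v\in W,\ x\in C_v. \tag{5}$$
After shrinking $W$, the signal $F$ is nonconstant on each of these circles.

**Step 2: differentiation.** Define an $\mathbb R^3$-valued one-form $\Omega$ on $W$ by
$$R^{-1}\mathrm dR(w)\,z=\Omega(w)\times z.$$
Fix $v\in W$ and $x\in C_v$. Put $y=v\times x$ and $\tilde G=G\circ R(v)$. The frame $(x,y,v)$ is positively oriented, and
$$z\times x=(z\cdot v)y-(z\cdot y)v\qquad\text{for all }z\in\mathbb R^3.$$

Differentiating (5) along $C_v$ gives $\partial_y\tilde G=\partial_yF$ at $x$. Next keep $x$ fixed and move $v$ in the direction $y$. This gives
$$(\Omega(y)\cdot y)\,\partial_v\tilde G=(\Omega(y)\cdot v)\,\partial_yF. \tag{6}$$
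Finally, rotate the pair $(x,v)$ with velocity $(v,-x)$. This gives
$$\partial_vF=(1+\Omega(x)\cdot y)\,\partial_v\tilde G-(\Omega(x)\cdot v)\,\partial_yF.$$
Eliminating $\partial_v\tilde G$ yields (4), with $q_v(x)=\Omega(y)\cdot y$ and
$$\begin{aligned}\eta_v(x)&=\Omega(y)\cdot v+(\Omega(x)\cdot y)(\Omega(y)\cdot v)-(\Omega(x)\cdot v)(\Omega(y)\cdot y)\\&=\Omega(v\times x)\cdot v+(\Omega(x)\times\Omega(y))\cdot x.\end{aligned}$$
The vector $\Omega(x)\times\Omega(y)$ is the same for every positive orthonormal basis $(x,y)$ of $v^\perp$. So $\eta_v$ is the restriction of a linear form, and $q_v$ is that of a quadratic form.

If $q_v\ne0$ for some $v$, the same holds on an open set, and $F$ is monomial by Lemma 3.2. Therefore $\Omega(y)\cdot y=0$ throughout.

The right side of (6) is now a vanishing product of trigonometric polynomials on $C_v$. Since $F$ is nonconstant on $C_v$, we get $\Omega(y)\cdot v=0$. Thus $\Omega(w)$ is orthogonal to both $w$ and $v$, and
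$$\Omega(w)=c(v)\,v\times w \tag{7}$$
for a smooth function $c$.

**Step 3: integration.** Any one-form of the shape (7) satisfies
$$\mathrm d\Omega(x,y)=-\mathrm dc(x)\,x-\mathrm dc(y)\,y+2c\,v,\qquad \Omega(x)\times\Omega(y)=c^2v. \tag{8}$$
The Maurer–Cartan equation $\mathrm d\Omega(x,y)+\Omega(x)\times\Omega(y)=0$ gives $c^2+2c=0$. Hence $c\equiv0$ or $c\equiv-2$.

If $c\equiv0$, then $R$ is constant. For the other case, let $J(v)=2vv^{\mathsf T}-\mathrm{Id}$. A direct calculation gives
$$J^{-1}\mathrm dJ(w)\,z=-2(v\times w)\times z.$$
So $c\equiv-2$ implies $R(v)=R_0J(v)$ for a constant $R_0$, and then $R(v)=-R_0$ on $v^\perp$.

In both cases, one fixed $Q\in\mathsf O(3)$ agrees with $R(v)$ on $v^\perp$ for all $v\in W$. By (5), $F=G\circ Q$ on infinitely many great circles, hence everywhere. The pairs $(v,R(v))$ are therefore trivial, a contradiction. ∎

Monomial signals can share a two-parameter family of views with other signals. They cannot have exactly the same set of images.

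**Theorem 3.3 (The projected orbit determines the orbit).** *For all signals $F$ and $G$, we have $M(F)=M(G)$ if and only if $F$ and $G$ are congruent.*

For cryo-EM, this supplies the passage from projected orbits to orbits that is left open in [21, Section 3.2.2].

### 3.2 Identifiability

For a finite group $\Gamma\subset\mathsf O(3)$, the *$\Gamma$-average* of $\Lambda$ is the law of $\gamma E$, where $\gamma$ is uniform on $\Gamma$ and independent of $E\sim\Lambda$. Replacing $\Lambda$ by its $\Gamma_F$-average does not change $\nu_{F,\Lambda}$.

**Theorem 3.4 (Identifiability).**

*(a) Let $F$ be non-monomial and let $\Lambda$ be rich. If $\nu_{G,\Lambda'}=\nu_{F,\Lambda}$ for any signal $G$ and any pose law $\Lambda'$, then $G$ is congruent to $F$.*

*(b) Let $F$ be non-monomial and let $\Lambda$ be diffuse. If $\nu_{F,\Lambda'}=\nu_{F,\Lambda}$, then $\Lambda$ and $\Lambda'$ have the same $\Gamma_F$-average.*

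*(c) Let $\theta\in V$ be monomial and let $\Lambda$ be any pose law. There are $\theta'\in V$, not congruent to $\theta$, and a pose law $\Lambda'$ with $\nu_{\theta',\Lambda'}=\nu_{\theta,\Lambda}$.*

*(d) Let $F,G$ be any signals and let $\Lambda,\Lambda'$ have full support. If $\nu_{F,\Lambda}=\nu_{G,\Lambda'}$, then $F$ and $G$ are congruent.*

By Section 2.2, parts (a), (b) and (d) apply to both observation models. By (a) and (c), a band-limited signal observed under a rich unknown pose law is identifiable **if and only if** it is not monomial.

The band-limited orientation densities of [21] are analytic, so they are diffuse and have full support. Their joint model therefore identifies every signal in $V$. It also identifies the orientation density whenever the signal has no symmetry. Both statements are up to the joint action of $\mathsf O(3)$, which must replace $\mathsf{SO}(3)$ because the hand is not observable.

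The next result allows several species or conformations, each with its own orientation preferences.

**Corollary 3.5 (Heterogeneous samples).** *Suppose that*
$$\sum_jw_j\,\nu_{F^j,\Lambda_j}=\sum_kw'_k\,\nu_{G^k,\Lambda'_k},$$
*where each side is a finite or countable mixture of pairwise non-congruent signals, with positive weights summing to one. If every $F^j$ is non-monomial and every $\Lambda_j$ is diffuse, then after relabeling, $G^j$ is congruent to $F^j$, $w'_j=w_j$, and $\nu_{G^j,\Lambda_j'}=\nu_{F^j,\Lambda_j}$ for all $j$.*

### 3.3 Joint Estimation of the Molecule and the Pose Law

#### 3.3.1 Consistency Without a Band Limit

In model (3), fix $r>0$. Let $f$ range over the centered probability measures on $\{|z|\le r\}$. Let $\Pi$ range over all probability measures on $\mathcal E\times\{|\tau|\le r\}$. The joint MLE $(\hat f_n,\hat\Pi_n)$ maximizes
$$\sum_{i=1}^n\log\int\exp\Big(\frac{\langle Y_i,\psi*f_{E,\tau}\rangle}{\sigma^2}-\frac{\|\psi*f_{E,\tau}\|_{L_2}^2}{2\sigma^2}\Big)\,\mathrm d\Pi(E,\tau). \tag{9}$$

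**Theorem 3.6.** *Let the true pair $(f_*,\Pi_*)$ lie in this parameter set. Suppose that $f_*$ is non-monomial and that the pose law is rich. Then, almost surely, every weak limit point of $\hat f_n$ is congruent to $f_*$.*

#### 3.3.2 Stability and Optimal Rates

We return to model (2). Let $\Theta\subset V$ be a closed ball centered at zero with $\theta_*$ in its interior. Define
$$d(\theta,\theta')=\min_{Q\in\mathsf O(3)}\|\theta\circ Q-\theta'\|,\qquad \kappa=\begin{cases}1&\text{if }\Gamma_{\theta_*}=\{\mathrm{Id}\},\\2&\text{otherwise.}\end{cases}$$
Let $\Delta_K(\theta,\Lambda)$ be the largest absolute difference between corresponding moments of $\nu_{\theta,\Lambda}$ and $\nu_{\theta_*,\Lambda_*}$ of order at most $K$.

**Theorem 3.7 (Stability).** *Let $\theta_*$ be non-monomial and let $\Lambda_*$ be rich. There are finite $K$ and $C$, depending only on $\theta_*,\Lambda_*$ and $\Theta$, such that*
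$$d(\theta,\theta_*)^\kappa\le C\,\Delta_K(\theta,\Lambda)$$
*for all $\theta\in\Theta$ and all pose laws $\Lambda$.*

Let $(\hat\theta_n,\hat\Lambda_n)$ maximize $\sum_i\log p_{\theta,\Lambda}(Y_i)$ over $\theta\in\Theta$ and all pose laws. Let $(\tilde\theta_n,\tilde\Lambda_n)$ minimize, over the same set,
$$D_n(\theta,\Lambda)=\sum_\alpha\frac1{(|\alpha|!)^2}\Big(\frac1n\sum_{i=1}^nY_i^\alpha-\mathbb E_{\theta,\Lambda}Y^\alpha\Big)^2,$$
where $\alpha$ runs over all multi-indices. Neither estimator uses $K$ or the symmetry group.

**Theorem 3.8 (Rates).** *Let $\theta_*$ be non-monomial and let $\Lambda_*$ be rich. Fix $\sigma$ and let $n\to\infty$.*

*(a) The joint MLE satisfies $d(\hat\theta_n,\theta_*)=O_P\big((n^{-1/2}\log^2n)^{1/\kappa}\big)$.*

*(b) The moment estimator satisfies $d(\tilde\theta_n,\theta_*)=O_P(n^{-1/(2\kappa)})$.*

*(c) Let $\bar\Lambda$ be the $\Gamma_{\theta_*}$-average of $\Lambda_*$, so that $p_{\theta_*,\bar\Lambda}=p_{\theta_*,\Lambda_*}$. There are $c>0$ and, for large $n$, signals $\theta_n\in\Theta$ with $d(\theta_n,\theta_*)=2cn^{-1/(2\kappa)}$ such that the following holds. Under one of $(\theta_*,\bar\Lambda)$ and $(\theta_n,\bar\Lambda)$, any given estimator has error at least $cn^{-1/(2\kappa)}$ with probability at least $1/4$.*

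The lower bound holds even when $\bar\Lambda$ is known. For an asymmetric molecule, not knowing the orientation law therefore costs nothing in the exponent of $n$.

## 4 Examples

**Example 4.1 (Two ellipsoids).** The uniform probability density on the ellipsoid with semi-axes $a<b<c$ has Fourier transform $\chi(\xi^{\mathsf T}A\xi)$. Here $A=\mathrm{diag}(a^2,b^2,c^2)$, and $\chi$ does not depend on $A$. Its projection in the pose $E$ is thus determined by the matrix $E^{\mathsf T}AE$.

Under Haar poses, the law of this matrix is invariant under planar rotations. Its eigenvalues $\lambda_1\le\lambda_2$ are related to the view by
$$v_i^2=\frac{(A_{ii}-\lambda_1)(A_{ii}-\lambda_2)}{\prod_{j\ne i}(A_{ii}-A_{jj})}.$$
This is a diffeomorphism between each open octant of $\mathcal S^2$ and the rectangle $(a^2,b^2)\times(b^2,c^2)$. So the eigenvalues have a positive density on that rectangle.

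Now take a second ellipsoid with semi-axes $a'<a$, $b$ and $c'>c$. Its rectangle contains the first one. The projection law of the first ellipsoid is therefore absolutely continuous with respect to that of the second, contrary to [17, Theorem 3.1]. Reweighting the poses of the second ellipsoid by the corresponding density makes the two laws equal.

**Example 4.2 (Side views only).** Richness cannot be dropped, even for chiral signals. Put $w=x_1+\mathbf ix_2$, take $N\ge3$, and let
$$F=(x_3,\operatorname{Re}w^N,\operatorname{Im}w^N),\qquad G=\big(x_3,\operatorname{Re}(w^{N-1}\bar w),\operatorname{Im}(w^{N-1}\bar w)\big).$$
Their symmetry groups are the cyclic rotation groups of orders $N$ and $N-2$. So both are chiral, and they are not congruent. Yet the restriction of $G$ to the vertical plane at azimuth $\varphi$ equals the restriction of $F$ to the vertical plane at azimuth $(N-2)\varphi/N$. The two signals have the same side views.

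## 5 Discussion

For a chiral molecule, unknown preferred orientations do not destroy identifiability unless all views lie on an algebraic curve. The bias found in [21] can therefore be removed by joint estimation, with no model for the orientation law.

Our results do not say that reconstruction from a small cap of views is well conditioned. The constants $K$ and $C$ in Theorem 3.7 come from compactness. Since they do not depend on $\sigma$, a sample size polynomial in $\sigma$ suffices for each fixed molecule and pose law, but we do not determine the exponent. We also give no efficient algorithm for the joint MLE.

Views that lie on a curve, as in random conical tilt, remain to be classified. Example 4.2 shows that the list of exceptions is longer in that case.

## Appendix A. Proofs

### A.1 Proof of Lemma 3.2

Write $\rho=x\cdot x$, an irreducible polynomial. A vector field $X$ *annihilates* a form $P$ if $X(P):=X\cdot\nabla P=0$. We may assume that $F$ is nonconstant.

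**Step 1: one quadratic vector field annihilates all components.** For $v\in W$ and $x\in v^\perp$, put
$$\xi_v(x)=q_v(x)\,v-\eta_v(x)\,v\times x.$$
This is a nonzero homogeneous quadratic map on $v^\perp$, and it is orthogonal to $x$.

Represent the even and odd parts of all the $F_a$ by forms, and call this collection $\mathcal K$. The two parts contribute terms of opposite parity to (4), so each satisfies (4) separately. Thus
$$\xi_v\cdot\nabla P=0\text{ on }v^\perp\qquad\text{for all }P\in\mathcal K,\ v\in W.$$

Choose $P_0\in\mathcal K$ that is nonconstant on $\mathcal S^2$. Write $x\times\nabla P_0=DX_0$, where $D$ is a nonzero form and the components of $X_0$ are forms with no common factor. Then $X_0\cdot x=0$, and the nonzero complex zeros of $X_0$ lie on finitely many lines.

Remove from $W$ the vectors orthogonal to one of these lines, and those for which $D$ vanishes identically on $v^\perp$. A nonempty open set remains. For $v$ in this set, on the plane $v^\perp$,
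$$D\,\xi_v\times X_0=\xi_v\times(x\times\nabla P_0)=(\xi_v\cdot\nabla P_0)\,x-(\xi_v\cdot x)\nabla P_0=0.$$
The components of $X_0|_{v^\perp}$ are binary forms with no common projective zero. Hence $\xi_v$ is a nonzero polynomial multiple of $X_0|_{v^\perp}$.

It follows that $\deg X_0\le2$. It also follows that, for $P\in\mathcal K$, the form $X_0(P)$ vanishes on infinitely many planes and so is zero. Multiplying by a form if necessary, we get a nonzero quadratic field $X$ that satisfies $X\cdot x=0$ and annihilates $\mathcal K$.

The quadratic fields orthogonal to $x$ form a space of dimension $18-10=8$. The map $B\mapsto x\times Bx$ on real $3\times3$ matrices has the scalar matrices as its kernel. Hence $X=x\times Bx$ for some $B$. Adding a scalar matrix to $B$, we may assume as in Section 2.3 that
$$x\cdot Bx=l_1(x)l_2(x),\qquad l_i(x)=a_i\cdot x.$$

**Step 2: two facts modulo $\rho$.** Let $P$ be a form of degree $k\ge1$ that is not divisible by $\rho$.

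(i) *$P$ is congruent modulo $\rho$ to a product of $k$ real linear forms.* This is Sylvester's factorization [19]. The $2k$ zeros of $P$ on the smooth conic $\{\rho=0\}\subset\mathbb{CP}^2$ fall into conjugate pairs, since the conic has no real point. Each pair is cut out by a real line. The ratio of $P$ to the product of these lines has no zeros or poles on the conic, so it is constant. The constant is real by conjugation.

(ii) *If $A$ is skew-symmetric and $\rho$ divides $(x\times Ax)(P)$, then $A=0$.* Write $Ax=b\times x$. Then $x\times Ax=\rho b-(b\cdot x)x$. Euler's identity gives $(x\times Ax)(P)\equiv-k(b\cdot x)P$ modulo $\rho$, which forces $b=0$.

**Step 3: the forms annihilated by $X$.** Since $X(\rho)=0$, dividing an annihilated form by $\rho$ gives an annihilated form. Let $P$ be any annihilated form of degree $k\ge1$ that is not divisible by $\rho$. Such a form exists, by dividing $P_0$ by a power of $\rho$. By (ii), $B$ is not skew-symmetric, so $l_1l_2\neq0$.

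By (i), $P\equiv c\prod_i\lambda_i^{k_i}$ with $k_i\ge1$ and pairwise non-proportional real linear forms $\lambda_i$. Applying $X$ shows that $\rho$ divides
$$\sum_ik_i\,X(\lambda_i)\prod_{j\ne i}\lambda_j. \tag{10}$$

Fix $i$ and write $\lambda_i(x)=e\cdot x$. Choose $z\in\mathbb C^3\setminus\{0\}$ with $\rho(z)=e\cdot z=0$. The real and imaginary parts of $z$ form an orthogonal basis of $e^\perp$ and have equal length. Hence $e\times z=\pm\mathbf i|e|z$, and $\lambda_j(z)\ne0$ for $j\ne i$. Evaluating (10) at $z$ gives
$$0=X(\lambda_i)(z)=(e\times z)\cdot Bz=\pm\mathbf i|e|\,l_1(z)l_2(z).$$
So $\lambda_i$ is proportional to $l_1$ or to $l_2$. Therefore $P\equiv c'l_1^ml_2^n$ modulo $\rho$, with $m+n=k$ and $c'\neq0$.

Define $B'x=(m\,l_2(x)a_1+n\,l_1(x)a_2)/k$. This vector is parallel to $\nabla(l_1^ml_2^n)$, so $x\times B'x$ annihilates $l_1^ml_2^n$. Also $x\cdot B'x=l_1l_2$, so $B-B'$ is skew-symmetric. Applying (ii) to $B-B'$ and $l_1^ml_2^n$ gives $B=B'$. Thus $X$ annihilates $l_1^ml_2^n$ exactly.

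If $l_1,l_2$ are independent, the equation $B=B'$ determines the ratio $m:n$ independently of $P$. In that case let $p=l_1^{m_0}l_2^{n_0}$, where $m_0:n_0$ is this ratio in lowest terms. If $l_1,l_2$ are proportional, let $p=l_1$.

In both cases $X(p)=0$, and every $P$ as above equals $c''p^j+\rho P_1$, where $P_1$ is zero or an annihilated form of lower degree. By induction, every form annihilated by $X$ is a polynomial in $p$ and $\rho$. Hence every $F_a$ is a polynomial in $p$ on the sphere. ∎

### A.2 Images of Monomial Signals and Proof of Theorem 3.3

A nonconstant monomial signal can be written as $h(p)$, with $h=(h_a)$ and $p=l_1^ml_2^n$ in *normal form*. This means that either $(m,n)=(1,0)$ and $a_2=a_1\neq0$, or $a_1,a_2$ are independent and $m\ge n\ge1$ are coprime. Put $N=m+n$ and
$$U(p)=\{p\circ E|_{\mathcal S^1}:E\in\mathcal E\}.$$
This set is compact, and each of its members has a zero on the circle. We write $t$ for the angle on $\mathcal S^1$.

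**Lemma A.1.** *If $0<s<1$, then $sU(p)\subset U(p)$.*

*Proof.* For $N=1$, the vectors $E^{\mathsf T}a_1$ fill the disc of radius $|a_1|$, and the claim follows. Let $N\geq2$, fix $E$, and put $b_i=E^{\mathsf T}a_i$. If some $b_i=0$, then $p\circ E=0$ and there is nothing to prove.

Otherwise, for $\mu\ge1$, define a linear map $T_\mu:\operatorname{span}(a_1,a_2)\to\mathbb R^2$ by
$$T_\mu a_1=s^{1/N}\mu^nb_1,\qquad T_\mu a_2=s^{1/N}\mu^{-m}b_2.$$
We have $\|T_1\|<1$, and $\|T_\mu\|\to\infty$ as $\mu\to\infty$. Choose $\mu$ with $\|T_\mu\|=1$, and write a singular value decomposition
$$T_\mu=u_1w_1^{\mathsf T}+\cos\phi\;u_2w_2^{\mathsf T}.$$
The pose
$$E'=w_1u_1^{\mathsf T}+(\cos\phi\;w_2+\sin\phi\;w_1\times w_2)u_2^{\mathsf T}$$
satisfies $E'^{\mathsf T}a_i=T_\mu a_i$. Hence $p\circ E'=s\,p\circ E$. ∎

The $N$-th Fourier coefficient of $p\circ E$ has modulus $2^{-N}|E^{\mathsf T}a_1|^m|E^{\mathsf T}a_2|^n$. This is largest exactly when the plane of $E$ contains $a_1$ and $a_2$. Call the corresponding members of $U(p)$ *extremal*.

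An extremal member $u=p\circ E$, viewed as a binary form of degree $N$, satisfies $p(x)=u(E^{\mathsf T}x)$. So $u$ determines $p$ up to congruence, and $u$ and $p$ have the same range. If $N\ge2$, the planes containing $a_1\times a_2$ show that
$$s\cos^Nt\in U(p)\qquad\text{for every }s\text{ in the range of }p. \tag{11}$$

*Proof of Theorem 3.3.* Congruent signals have the same projected orbit. Conversely, let $M(F)=M(G)$. If either signal is non-monomial, Theorem 3.1 applies. If either is constant, the two are equal. So let $F=h(p)$ and $G=\tilde h(\tilde p)$ be nonconstant and in normal form. Let $h_1$ be a nonconstant component of $h$. Then $\tilde h_1$ is also nonconstant.

**Step 1: reduction to $\tilde h=h$ and equal exponents.** Exchanging $F$ and $G$ if necessary, assume that $N\ge2$ unless both $p$ and $\tilde p$ are linear. Take an extremal $u\in U(p)$. By Lemma A.1, for $0<\epsilon<1$ there is $\tilde u_\epsilon\in U(\tilde p)$ with $h(\epsilon u)=\tilde h(\tilde u_\epsilon)$.

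The range of $\tilde u_\epsilon$ is an interval containing zero, on which $\tilde h_1=h_1(0)+o(1)$ as $\epsilon\to0$. Hence $\tilde u_\epsilon\to0$ uniformly, and $\tilde h_1(0)=h_1(0)$.

Let $k$ and $\tilde k$ be the orders of vanishing of $h_1-h_1(0)$ and $\tilde h_1-h_1(0)$ at zero. For small $\epsilon$, the functions $u^k$ and $\tilde u_\epsilon^{\tilde k}$ have the same zeros on the circle, with multiplicity. By coprimality, $k=\tilde k$ and the exponents of $p$ and $\tilde p$ agree. Moreover $\tilde u_\epsilon=\lambda\epsilon u$ for some $\lambda\ne0$.

Thus $h(s)=\tilde h(\lambda s)$ on an interval, hence identically. Replacing $\tilde p$ by $\tilde p/\lambda$, we may assume $\tilde h=h$.

Let $j=\deg h_1$. If $N=1$, compare the largest modulus of the $j$-th Fourier coefficient of $h_1(u)$ over $U(p)$ and over $U(\tilde p)$. This shows that the linear forms $p$ and $\tilde p$ have equal norms, so they are congruent. Assume $N\ge2$ from now on.

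**Step 2: removing $h$.** Choose $b\in\mathbb R$ so that $h_1(s)$ is a multiple of $(s-b)^j$ plus terms of degree at most $j-2$. Suppose that $h(u)=h(\tilde u)$ with $0\neq u\in U(p)$ and $\tilde u\in U(\tilde p)$. Regard $w=u-b$ and $\tilde w=\tilde u-b$ as Laurent polynomials of degree $N$ in $z=e^{\mathbf it}$. Then
$$\prod_{\zeta^j=1}(\tilde w-\zeta w)=\tilde w^j-w^j=O(|z|^{(j-2)N})\qquad\text{as }z\to\infty.$$
At most one factor has a vanishing coefficient of $z^N$. Hence one factor is $O(|z|^{-N})$. For that $\zeta$, the Fourier coefficients satisfy $\tilde w_k=\zeta w_k$ for all $k>-N$.

Suppose that $w_{N-2}\neq0$. Both functions are real, so taking $k=\pm(N-2)$ gives $\zeta=\bar\zeta$. Hence $\tilde w=\pm w$, that is, $\tilde u=u$ or $\tilde u=2b-u$. The second case forces $h(2b-s)\equiv h(s)$.

Put $U^+(p)=U(p)\cup(2b-U(p))$ if $h$ has this symmetry, and $U^+(p)=U(p)$ otherwise. By (11), $w_{N-2}$ is a nonconstant polynomial function of the pose. The conditions $u\neq0$ and $w_{N-2}\ne0$ therefore hold for a dense set of poses. By compactness, $U(p)\subset U^+(\tilde p)$. Exchanging the roles of $p$ and $\tilde p$, we conclude that
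$$U^+(p)=U^+(\tilde p).$$

**Step 3: comparing extremal members.** Let $u\in U(p)$ be extremal. Its $N$-th Fourier coefficient has the largest modulus in $U^+(\tilde p)$. So either $u$ is extremal for $\tilde p$, or $h$ is symmetric about $b$ and $2b-u$ is extremal for $\tilde p$.

In the first case $p$ and $\tilde p$ are congruent. In the second case with $b=0$, the form $\tilde p$ is congruent to $-p$ and $h$ is even. Both cases give the theorem.

There remains the second case with $b\ne0$. Changing signs, assume $b>0$. The degree $N$ is even, since otherwise $u$ and $2b-u$ would both have mean zero. So $m$ and $n$ are odd, and both $p$ and $\tilde p$ change sign. If $p$ has range $[\alpha,\beta]$, with $\alpha<0<\beta$, then $\tilde p$ has range $[2b-\beta,2b-\alpha]$.

The function $\alpha\cos^Nt\in U(p)$ never takes the value $2b$, whereas every member of $2b-U(\tilde p)$ does. It therefore lies in $U(\tilde p)$, which gives $\min\tilde p\le\min p$. The reverse inequality follows in the same way. Hence $2b=\alpha+\beta$, and the two ranges coincide.

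If $N=2$, both quadratic forms have eigenvalues $\alpha,0,\beta$, so they are congruent.

If $N>2$, then $2b-u$ has a multiple zero, so $2b$ is a critical value of $u$. But $\mathrm du/\mathrm dt$ is $l_1^{m-1}l_2^{n-1}$ times a binary quadratic form. So $u$ has at most two nonzero critical values, namely $\alpha$ and $\beta$. This contradicts $\alpha<2b<\beta$ and $b\neq0$. ∎

### A.3 Proofs of Results in Section 3.2

*Proof of Theorem 3.4.* (a) We have $I_F(E)\in M(G)$ for $\Lambda$-almost every $E$. By richness, one such pose has its view off the curve of Theorem 3.1. Hence $F$ and $G$ are congruent.

(b) Apply Theorem 3.1 with $G=F$. Enlarge the curve $\mathcal Z$ so that it is invariant under the finite group $\Gamma_F$. Put
$$\mathcal E^\circ=\{E:v(E)\notin\mathcal Z\}.$$
This set is open and $\Gamma_F$-invariant. The fiber of $I_F$ through any $E\in\mathcal E^\circ$ is exactly $\Gamma_FE$.

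Every invariant compact set $A\subset\mathcal E^\circ$ therefore equals $I_F^{-1}(I_F(A))$. So $\nu_{F,\Lambda}=\nu_{F,\Lambda'}$ implies $\Lambda(A)=\Lambda'(A)$. For arbitrary pose laws, we conclude that
$$\nu_{F,\Lambda}=\nu_{F,\Lambda'}\ \Longrightarrow\ \text{the }\Gamma_F\text{-averages of }\Lambda\text{ and }\Lambda'\text{ agree on }\mathcal E^\circ. \tag{12}$$
If $\Lambda$ is diffuse, both averages give mass one to $\mathcal E^\circ$, so they are equal.

(c) If $\theta$ is constant, add $x_3$ to one component and view the result only along the $x_3$-axis.

Otherwise write $\theta=h(p)$ in normal form, and put $\theta'=h(\lambda p)$ with $\lambda>1$. A component with $\deg h_a=j\geq1$ has images containing the frequency $jN$. So $jN\le L$, and $\theta'\in V$. The largest modulus of that Fourier coefficient over all poses is multiplied by $\lambda^j$, so $\theta'$ is not congruent to $\theta$.

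Lemma A.1 gives $M(\theta)\subset M(\theta')$. Choose a semialgebraic map $E\mapsto E'$ with $I_{\theta'}(E')=I_\theta(E)$, and let $\Lambda'$ be the image of $\Lambda$ under this map.

(d) The supports of the two image laws are $M(F)$ and $M(G)$. Apply Theorem 3.3. ∎

*Proof of Corollary 3.5.* Let $\nu$ be the common mixture, and write $\nu_j$ and $\nu'_k$ for the components on the two sides. By Theorem 3.1, $\nu_j(M(G))$ equals one if $G$ is congruent to $F^j$, and zero otherwise.

Since $\nu(M(G^k))\ge w_k'>0$, each $G^k$ is congruent to a unique $F^{j(k)}$, and $w'_k\le w_{j(k)}$. The map $k\mapsto j(k)$ is injective. Both sets of weights sum to one, so this map is bijective and the weights agree.

After relabeling, the restriction of $\nu$ to $M(F^j)$ equals $w_j\nu_j$ and dominates $w_j\nu_j'$. Hence $\nu_j=\nu'_j$. ∎

### A.4 Proofs of Results in Section 3.3

*Proof of Theorem 3.6.* The parameter set is compact and metrizable in the weak topology. The random field $Z(u)=\langle Y,\psi(\cdot-u)\rangle$ has a smooth version, whose absolute value has an integrable supremum over $|u|\le2r$. We have
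$$\langle Y,\psi*f_{E,\tau}\rangle=\int Z(E^{\mathsf T}z+\tau)\,\mathrm df(z).$$
Each summand of (9) is therefore continuous in $(f,\Pi)$, and bounded in absolute value by $C(1+\sup_{|u|\le2r}|Z(u)|)$.

By the uniform strong law of large numbers, almost surely every limit point of the maximizers maximizes the expected summand. That summand is the log-density of $Y$ with respect to pure noise. So a maximizer of its expectation has Kullback–Leibler divergence zero from the truth, and generates the same law of $Y$. Theorem 3.4(a) completes the proof. ∎

For stability we need an infinitesimal version of Theorem 3.1.

**Lemma A.2.** *Let $F$ be non-monomial and let $\delta$ be a signal. Let $\omega:W\to\mathbb R^3$ be smooth on a nonempty open set $W\subset\mathcal S^2$. Suppose that*
$$\delta(x)=\partial_{\omega(v)\times x}F(x)\qquad\text{for }v\in W,\ x\in C_v.$$
*Then $\delta(x)=\partial_{\omega_0\times x}F(x)$ on all of $\mathcal S^2$, for some constant $\omega_0$.*

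*Proof.* Shrink $W$ so that it is connected and $F$ is nonconstant on each $C_v$. Put $\Omega=\mathrm d\omega$. Keeping $x$ fixed and moving $v$ in the direction $y=v\times x$ gives
$$(\Omega(y)\cdot y)\,\partial_vF=(\Omega(y)\cdot v)\,\partial_yF.$$
By Lemma 3.2, $\Omega(y)\cdot y$ vanishes identically, and then so does $\Omega(y)\cdot v$. Thus $\Omega$ has the shape (7). Since $\mathrm d\Omega=0$, formula (8) gives $c=0$. So $\omega$ is constant. The claimed identity holds on infinitely many great circles, hence everywhere. ∎

*Proof of Theorem 3.7.* Write $I=I_{\theta_*}$ and $M=M(\theta_*)$. Let $T\subset V$ be the tangent space at $\theta_*$ to its $\mathsf O(3)$-orbit. It consists of the signals $x\mapsto\partial_{\omega_0\times x}\theta_*(x)$.

**Step 1: a limiting direction.** If the theorem fails, there are pairs $(\theta_j,\Lambda_j)$ with
$$\Delta_j(\theta_j,\Lambda_j)<d_j^\kappa/j,\qquad d_j=d(\theta_j,\theta_*)>0.$$
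Act on each pair by an element of $\mathsf O(3)$ that attains the distance. Then $\theta_j=\theta_*+d_j\delta_j$, with $\|\delta_j\|=1$ and $\delta_j\perp T$.

Along a subsequence, $d_j$ converges, $\delta_j\to\delta$, and $\Lambda_j\to\Lambda_\infty$ weakly. For every polynomial $\phi$ on the image space,
$$\int\phi(I_{\theta_j}(E))\,\mathrm d\Lambda_j(E)-\int\phi(I(E))\,\mathrm d\Lambda_*(E)=o(d_j^\kappa). \tag{13}$$
The limiting pair has the same moments as $(\theta_*,\Lambda_*)$, hence the same compactly supported image law. Theorem 3.4(a) gives $d_j\to0$, and then $\nu_{\theta_*,\Lambda_\infty}=\nu_{\theta_*,\Lambda_*}$.

Let $\mathcal E^\circ$ be as in (12), with $F=\theta_*$. The views of $\operatorname{supp}\Lambda_\infty\cap\mathcal E^\circ$ lie on no algebraic curve. Indeed, if they lay on $\mathcal Z'$, then (12) would confine the views under $\Lambda_*$ to the curve $\mathcal Z\cup\Gamma_{\theta_*}\mathcal Z'$.

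**Step 2: testing against the equations of $M$.** Let $\mathcal J$ be the ideal of polynomials vanishing on $M$. For $\phi\in\mathcal J$, define the polynomial function
$$A_\phi(E)=\nabla\phi(I(E))\cdot I_\delta(E).$$
Since $I_\theta$ is linear in $\theta$, we have $\phi(I_{\theta_j}(E))=d_j(A_\phi(E)+o(1))$, uniformly in $E$.

If $\kappa=2$, apply (13) to $\phi^2$. This gives $\int A_\phi^2\,\mathrm d\Lambda_\infty=0$.

If $\kappa=1$, apply (13) to $\phi\chi$, for an arbitrary polynomial $\chi$. This gives
$$\int\chi(I(E))A_\phi(E)\,\mathrm d\Lambda_\infty(E)=0.$$
By the Stone–Weierstrass theorem, the signed measure $A_\phi\Lambda_\infty$ has zero pushforward under $I$. Each point of $\mathcal E^\circ$ is alone in its fiber, so this measure vanishes on $\mathcal E^\circ$.

In both cases, the algebraic set
$$\mathcal N=\{E:A_\phi(E)=0\text{ for all }\phi\in\mathcal J\}$$
contains $\operatorname{supp}\Lambda_\infty\cap\mathcal E^\circ$. Hence the semialgebraic set $v(\mathcal N)$ has nonempty interior.

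In-plane rotations act linearly on images and preserve $M$. So $\mathcal N$ is a union of fibers of $v$, and it has nonempty interior in $\mathcal E$. By analyticity, $\mathcal N=\mathcal E$.

**Step 3: tangency.** The map $I$ has finite fibers on $\mathcal E^\circ$. So $M$ and its Zariski closure have dimension three, and $\mathrm dI$ has rank three on a dense open set. The closure is irreducible, because the polynomial functions on $\mathcal E$ form an integral domain.

The singular locus of the closure is a proper algebraic subset. At every other point, the gradients of the members of $\mathcal J$ have a three-dimensional common kernel [4, Section 3.3]. On a nonempty open set of poses, this kernel therefore equals the range of $\mathrm dI$. By Step 2 it contains $I_\delta(E)$.

Tangent vectors to $\mathcal E$ are infinitesimal rotations of the pose. So there is a smooth $\omega(E)\in\mathbb R^3$ on this open set with
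$$\delta(x)=\partial_{\omega(E)\times x}\theta_*(x)\qquad\text{for }x\in C_{v(E)}.$$
Choose a smooth local section $v\mapsto E$ and apply Lemma A.2. It gives $\delta\in T$, which contradicts $\delta\perp T$ and $\|\delta\|=1$. ∎

*Proof of Theorem 3.8.* Write $p_*=p_{\theta_*,\Lambda_*}$. Each moment of $\nu_{\theta,\Lambda}$ is the expectation of a fixed Hermite polynomial of $Y$, whose second moment is bounded uniformly in $(\theta,\Lambda)$. Theorem 3.7 and the Cauchy–Schwarz inequality give
$$d(\theta,\theta_*)^\kappa\le C\max_{|\alpha|\le K}\big|\mathbb E_{\theta,\Lambda}Y^\alpha-\mathbb E_{\theta_*,\Lambda_*}Y^\alpha\big|\le C'\,\mathsf H(p_{\theta,\Lambda},p_*). \tag{14}$$
With $\varphi_\sigma$ the noise density, we also have
$$\frac{p_{\theta,\Lambda}(y)}{\varphi_\sigma(y)}=\int e^{u(y,\theta,E)}\,\mathrm d\Lambda(E),\qquad u=\frac{y\cdot I_\theta(E)-\|I_\theta(E)\|^2/2}{\sigma^2}. \tag{15}$$

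(a) With probability tending to one, all observations lie in a ball $B_n$ of radius $C\sqrt{\log n}$. On this ball $|u|\le C'\sqrt{\log n}$, so the ratio (15) is at least $n^{-o(1)}$. For large $n$, the Taylor polynomial of $e^u$ of degree $k=\lceil\log n\rceil$ has error at most $n^{-2}$ there.

As a function of $E$, this Taylor polynomial has degree at most $2Lk$. The polynomials of that degree on $\mathcal E$ form a space of dimension $O(k^3)$. By Carathéodory's theorem, their integrals against any $\Lambda$ are matched by a probability measure with $O(k^3)$ atoms.

Round $\theta$, the atoms and the weights to nets of mesh $n^{-3}$. In total, (15) changes by $O(n^{-2})$ on $B_n$. We obtain a deterministic list of $\exp(O(\log^4n))$ pairs such that every $(\theta,\Lambda)$ has a listed $(\theta',\Lambda')$ with
$$\|\theta-\theta'\|\le n^{-3},\qquad\sup_{B_n}|\log p_{\theta,\Lambda}-\log p_{\theta',\Lambda'}|\le1/n.$$

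When all observations lie in $B_n$, the listed density $p'$ attached to the MLE satisfies $\prod_ip'(Y_i)/p_*(Y_i)\ge e^{-1}$. For any fixed density $p'$, Markov's inequality applied to the square root of this product gives
$$\mathbb P\Big(\prod_i\frac{p'(Y_i)}{p_*(Y_i)}\ge e^{-1}\Big)\le\exp\Big(\frac12-\frac n2\,\mathsf H(p',p_*)^2\Big).$$
By a union bound, the listed density attached to the MLE satisfies $\mathsf H(p',p_*)\le Cn^{-1/2}\log^2n$ with probability tending to one. Applying (14) to the listed pair proves (a).

(b) The bound $\mathbb E_{\theta,\Lambda}\|Y\|^{2k}\le C^kk!$ holds uniformly in $(\theta,\Lambda)$. So the series $D_n$ converges uniformly, a minimizer exists, and $\mathbb ED_n(\theta_*,\Lambda_*)\le C/n$.

By the triangle inequality, the weighted distance between the fitted and the true moment sequences is at most $2D_n(\theta_*,\Lambda_*)^{1/2}=O_P(n^{-1/2})$. The first inequality in (14) proves (b).

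(c) We first choose a unit vector $\delta\perp T$. If $\kappa=1$, any such vector will do.

If $\kappa=2$, take $\gamma\in\Gamma_{\theta_*}\setminus\{\mathrm{Id}\}$. Let $V'$ be the orthogonal complement of the $\gamma$-fixed subspace of $V$. Then $\dim V'\ge3$:

- If $\gamma=-\mathrm{Id}$, the linear forms contribute three dimensions.
- Otherwise the linear forms contribute at least one. On the harmonics of degree two, $\gamma$ acts as a nontrivial rotation does, and these contribute at least two.

The space $T$ is a $\gamma$-equivariant image of $\mathfrak{so}(3)$, in which $\gamma$ fixes a line. Hence $T$ is the sum of a $\gamma$-fixed subspace and a subspace of $V'$ of dimension at most two. We can therefore choose $\delta\in V'$ with $\delta\perp T$.

Let $p_s=p_{\theta_*+s\delta,\bar\Lambda}$. When $\kappa=2$, the derivative of $p_s(y)$ at $s=0$ vanishes. Indeed, it is linear in $\delta$, and it is unchanged by $\delta\mapsto\delta\circ\gamma$ because $\bar\Lambda$ is $\gamma$-invariant. The average of $\delta$ over the powers of $\gamma$ is zero.

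By (15) and Taylor's theorem, in both cases
$$|p_s(y)-p_0(y)|\le C|s|^\kappa e^{C\|y\|}p_0(y)\qquad\text{for }|s|\le1.$$
Hence $\mathsf H(p_s,p_0)\le C|s|^\kappa$. Since $\delta$ is normal to a compact orbit, $d(\theta_*+s\delta,\theta_*)=|s|$ for small $s$.

Take $s=2cn^{-1/(2\kappa)}$ and $\theta_n=\theta_*+s\delta$. The total variation distance between the two sample laws is at most $\sqrt n\,\mathsf H(p_s,p_0)$, which is at most $1/2$ for small $c$. The open $d$-balls of radius $s/2$ about $\theta_*$ and $\theta_n$ are disjoint. The two error probabilities therefore sum to at least $1/2$, which proves (c). ∎
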